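\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\DD{\mathcal{D}}
\def\II{\mathcal{I}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\prcond}[2]{\mathbb{P}\!\left(#1\;\middle\vert\;#2\right)}
\newcommand{\econd}[2]{\mathbb{E}\!\left[#1\;\middle\vert\;#2\right]}
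\allowdisplaybreaks

\begin{document}
\title{\bf The range of a martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a walk on $\Z^d$ chooses the law of each step as an arbitrary function of its past, among centred laws with uniformly bounded support and uniformly nondegenerate covariance. Such a walk can be recurrent or transient in any dimension $d\ge2$. We show that its range at time $n$ nevertheless has the same order as that of simple random walk: almost surely it is of order $n/\log n$ for $d=2$ and of order $n$ for $d\ge3$. In the plane, the upper bound on the expected range holds for every martingale with variance $O(n)$. This answers questions of Menshikov and Popov and of Benjamini, Kozma and Schapira. We also extend P\'olya's theorem to all martingales with stationary ergodic square integrable increments.
\newline
MSC 2020 \emph{subject classifications.} Primary 60G42; secondary 60K35, 60G10.
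\end{abstract}

\section{Introduction}

This paper is about the number of sites visited by a walk that has no drift but may otherwise interact with its past in any way. Let $X$ be a process in $\R^d$, started from $0$ and adapted to a filtration $(\F_t)_{t\ge0}$, and write
\[
\xi_t=X_t-X_{t-1},\qquad \mu_t=\econd{\xi_t}{\F_{t-1}},\qquad a_t=\Cov(\xi_t\mid\F_{t-1}).
\]
Let $R_n$ be the number of unit cubes $z+[0,1)^d$, $z\in\Z^d$, that contain one of $X_0,\dots,X_n$. For a walk on $\Z^d$ this is the size of the range. We will often assume bounded jumps and uniform ellipticity: for some $\kappa,L>0$, almost surely
\begin{equation}\label{eq:UE}
|\xi_t|\le L\quad\text{and}\quad a_t\ge\kappa I\qquad\text{for all }t\ge1.
\end{equation}

Dvoretzky and Erd\H{o}s~\cite{DE} proved that for simple random walk $R_n\sim\pi n/\log n$ when $d=2$, and that $R_n$ grows linearly when $d\ge3$. Their proof rests on estimates of return probabilities, and these estimates fail for general martingales. A martingale satisfying~\eqref{eq:UE} can be transient in the plane and recurrent in any dimension~\cite{PPS,GMMW}. On the line it can be at $0$ at a given time $n$ with probability $n^{-\alpha}$, where $\alpha$ is arbitrarily small if $\kappa$ is small~\cite{GPZ,AZ}.

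Lower bounds on the range are a basic tool in the study of excited random walks, see~\cite{MPRV}. For martingales satisfying~\eqref{eq:UE} in dimension $d\ge2$, Menshikov and Popov~\cite{MP} showed that $R_n\ge n^{1-\gamma}$ with very high probability, for some $\gamma<1/2$. They asked whether this holds for all $\gamma>0$, and noted that they knew no example whose expected range is of smaller order than that of simple random walk~\cite[Section~4]{MP}.

The opposite question was raised by Benjamini, Kozma and Schapira~\cite{BKS}. A walker in $\Z^2$ decides before each step, knowing the past, which coordinate will make a simple random walk step. Can the range be made significantly larger than $n/\log n$? Angel, Holmes and Ram\'irez~\cite[Theorem~4.2]{AHR} bounded the expected range of such walks by $O(n/\sqrt{\log\log n})$. Qin~\cite{Qin} recently obtained $O(n/\log n)$ for a class of walks that differ from simple random walk by a bounded total amount of excitation at each site. The question came from the balanced excited random walks of~\cite{BKS}, whose transience in $\Z^3$ was proved by Peres, Schapira and Sousi~\cite{PSS} in one case and by Peres and Qin~\cite{PQ} in the other.

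Our main result is that the order of the range cannot be changed in either direction.

\begin{theorem}\label{thm:main}
Let $X$ be a martingale in $\R^d$ satisfying~\eqref{eq:UE}. There exist positive constants $c$ and $C$, depending only on $d,\kappa,L$, such that almost surely, for all large $n$,
\[
c\,\frac n{\log n}\le R_n\le C\,\frac n{\log n}\quad\text{if }d=2,\qquad\qquad R_n\ge cn\quad\text{if }d\ge3.
\]
The same bounds hold for $\E{R_n}$, for all $n\ge2$.
\end{theorem}

In particular, in dimension $d\ge3$ even the recurrent examples have linear range. There is no law of large numbers in this generality, as one sees by alternating simple and lazy simple random walk on rapidly growing time intervals.

The planar upper bound needs neither ellipticity nor bounded jumps.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that for every martingale $X$ in $\R^2$, every $n$ and every $V\ge2$ with $\E{|X_n|^2}\le V$,
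\[
\E{R_n}\le C\,\frac V{\log V}.
\]
If $\econd{|\xi_t|^2}{\F_{t-1}}\le L^2$ for all $t$, then almost surely $R_n\le C_L\,n/\log n$ for all large $n$.
\end{theorem}

Thus in the problem of~\cite{BKS} no strategy beats simple random walk by more than a constant factor. We do not identify the best constant.

Menshikov and Popov also posed their question for strongly directed submartingales, whose drift, projected on a fixed plane, lies in a cone. The next theorem answers it for this class as well.

\begin{theorem}\label{thm:cone}
Let $X$ satisfy~\eqref{eq:UE}. Let $\Pi$ be the orthogonal projection on a subspace of dimension $d'\ge2$, let $v$ be a unit vector in that subspace, and suppose that almost surely
\begin{equation}\label{eq:cone}
|\Pi\mu_t|\le L\,\mu_t\cdot v\qquad\text{for all }t\ge1.
\end{equation}
\begin{enumerate}
\item[(i)] For all $0<\beta<\gamma<1$ there is a constant $C$ such that $\pr{R_n<n^{1-\gamma}}\le C\exp(-n^\beta)$.
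\item[(ii)] If $d'\ge3$, there are $c,C>0$ such that $\pr{R_n<cn}\le Cn^{-1/8}$, and almost surely $R_n\ge cn$ for all large $n$.
\end{enumerate}
\end{theorem}

The recurrent martingales of~\cite{PPS,GMMW} use their position relative to the origin. Our last theorem shows that no such example has stationary increments. It makes no mixing or ellipticity assumption.

\begin{theorem}\label{thm:polya}
Let $X$ be a martingale in $\R^d$ whose increments are stationary, ergodic and square integrable. If the matrix $\E{\xi_1\xi_1^{T}}$ has rank at least $3$, then $|X_n|\to\infty$ almost surely. Otherwise $\liminf_n|X_n|=0$ almost surely.
\end{theorem}

Only the transience is new here. The recurrence follows from theorems of Atkinson~\cite{Atk}, Conze~\cite{Conze} and Schmidt~\cite{Sch}.

Let us describe the proofs. The results in dimension $d\ge3$ come from a dispersion estimate, Proposition~\ref{prop:defocus}. It says that a martingale can focus on a point at a given time, but not at most times. Call a random set $\GG\subseteq\{1,2,\dots\}$ \emph{$\epsilon$-full} if $\{t\in\GG\}\in\F_t$ for all $t$, and almost surely $\#(\GG\cap[1,n])\ge(1-\epsilon)n$ for all $n$. The following is a special case of the proposition.

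\begin{corollary}\label{cor:defocus}
Let $X$ be a martingale in $\R^d$, $d\ge1$, satisfying~\eqref{eq:UE}, and let $\epsilon\in(0,1/4]$. There exist an $\epsilon$-full set $\GG$ and a constant $C$ such that for all $0\le s<t$ and all $\F_s$-measurable $x$,
\[
\prcond{t\in\GG,\ |X_t-x|\le\sqrt d}{\F_s}\le C(t-s)^{-d/2+\epsilon}.
\]
\end{corollary}

Following~\cite{GPZ,PSS}, we cut the time before $t$ into blocks of geometrically decreasing length. Those papers show that in each block the martingale has some chance of missing the target. We observe that it loses almost the full Gaussian factor in a block, unless its average covariance there differs from that in the preceding block. For most $t$ this happens in only a bounded number of blocks, by a deterministic square function inequality of the kind used for ergodic averages in~\cite{JOR}. This is done in Section~\ref{sec:defocus}, and Theorems~\ref{thm:cone} and~\ref{thm:polya} are proved in Sections~\ref{sec:linear} and~\ref{sec:polya}.

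In the plane the loss of $\epsilon$ in the exponent is too costly, and we work in space instead of time. The averages of the matrix-valued occupation measure over dyadic squares form a martingale indexed by the scale. In Section~\ref{sec:upper} we show that, whatever the strategy, It\^o's formula forces this martingale to fluctuate roughly as much as a critical branching process. It therefore survives $k$ generations only on a set of area $O(1/k)$, and this is Theorem~\ref{thm:upper}. In Section~\ref{sec:lower} we obtain the planar lower bound from a Fourier estimate on the number of self-intersections.

{\bf Notation:} We write $f\lesssim g$ if $f\le Cg$ for a constant $C$. Unless stated otherwise, constants may depend on $d,\kappa,L$ and on the exponents $\epsilon,\beta,\gamma$, and $c,C$ need not be the same at each occurrence. For symmetric matrices, $A:B=\tr(AB)$, $\|A\|^2=A:A$, and $A\le B$ means that $B-A$ is positive semidefinite. We write $\langle M\rangle$ for the matrix-valued predictable quadratic variation of a martingale~$M$. Translating, rotating or projecting a path multiplies $R_n$ by at most a constant depending on~$d$. Our hypotheses~\eqref{eq:UE} and~\eqref{eq:cone} pass to $(X_{s+t}-X_s)_{t\ge0}$ conditioned on any event of $\F_s$, as does the martingale property, so the bounds we prove also hold conditionally on the past.

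\section{Defocusing at most times}\label{sec:defocus}

The dispersion estimate of this section allows a drift, as long as it is small on each block. Set $a_u=0$ and $\mu_u=0$ for $u\le0$. Given an integer $b\ge2$, define for $k\ge0$
\[
I_k(t)=\{u\in\Z:\ t-b^{k+1}<u\le t-b^k\},\qquad E_k(t)=\Big\{\sum_{u\in I_k(t)}|\mu_u|\le b^{k/2}\Big\}.
\]

\begin{proposition}\label{prop:defocus}
Let $d\ge1$, let $X$ satisfy~\eqref{eq:UE} and let $\epsilon\in(0,1/4]$. There exist an integer $b=b(d,\kappa,L,\epsilon)$ and an $\epsilon$-full set $\GG$ with the following property. For all integers $s,K\ge0$ and $t\ge s+b^K$, and all $\F_s$-measurable $x$,
\[
\prcond{\{t\in\GG\}\cap\{|X_t-x|\le\sqrt d\}\cap\bigcap_{k<K}E_k(t)}{\F_s}\lesssim b^{-K(d/2-\epsilon)}.
\]
\end{proposition}

\begin{proof}[\bf Proof of Corollary~\ref{cor:defocus}]
For a martingale all the events $E_k(t)$ hold. Take $K=\lfloor\log_b(t-s)\rfloor$.
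\end{proof}

We first treat a single block, by Lindeberg's method. The point of the next lemma is that $C_0$ does not depend on $\rho$.

\begin{lemma}\label{lem:block}
Let $d\ge1$, $\epsilon\in(0,1)$ and $\Lambda\ge1$. There exists $C_0=C_0(d,\epsilon,\Lambda)$, and for each $\rho\in(0,1/2]$ there exists $\eta\in(0,1]$, such that the following holds. Let $(M_j)_{j\le m}$ be a martingale in $\R^d$ with $M_0=0$ and increments bounded by $\eta$. Let the vector $y$ and the symmetric matrix $\Sigma$ be $\F_0$-measurable, and set
\[
G=\{\Lambda^{-1}I\le\Sigma\le\Lambda I\}\cap\{\|\langle M\rangle_m-\Sigma\|\le\rho^2\}.
\]
Then
\begin{equation}\label{eq:good}
\econd{e^{-|y+M_m|/\rho}\,\1_G}{\F_0}\le C_0\,\rho^{d-\epsilon}e^{-|y|}.
\end{equation}
If $\langle M\rangle_m\le2\Lambda I$ almost surely, then also
\begin{equation}\label{eq:bad}
\econd{e^{-|y+M_m|/\rho}}{\F_0}\le C_0\,e^{-|y|}.
\end{equation}
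\end{lemma}

\begin{proof}[\bf Proof]
We condition on $\F_0$ and regard $y$ and $\Sigma$ as fixed. Implicit constants depend only on $d,\epsilon,\Lambda$. A centred real variable $\zeta$ with $|\zeta|\le1$ satisfies $\E{e^{\lambda\zeta}}\le\exp(\lambda^2e^{|\lambda|}\E{\zeta^2})$. Applying this conditionally to the increments of each coordinate of $M$, we see that
\begin{equation}\label{eq:expmom}
\E{e^{d|M_m|/\epsilon}}\lesssim1\qquad\text{if }\langle M\rangle_m\le2\Lambda I\text{ almost surely.}
\end{equation}
Since $\rho\le1/2$, we also have
\begin{equation}\label{eq:weight}
e^{-|y+M_m|/\rho}\le e^{-|y|}\,e^{|M_m|}\,e^{-|y+M_m|/(2\rho)}.
\end{equation}
These two bounds give~\eqref{eq:bad}.

For~\eqref{eq:good} we may assume that $\Lambda^{-1}I\le\Sigma\le\Lambda I$. As $\langle M\rangle$ is predictable, we can stop $M$ just before the first $j$ at which $\langle M\rangle_j\le\Sigma+\rho^2I$ fails. This does not change $M$ on $G$. So we may assume that $\langle M\rangle_m\le\Sigma+\rho^2I\le2\Lambda I$. The matrices $\Gamma_j=\Sigma+2\rho^2I-\langle M\rangle_j$ are then predictable and satisfy $\Gamma_j\ge\rho^2I$. Let
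\[
g(z,\Gamma)=(2\pi)^{-d}\int_{\R^d}e^{i\theta\cdot z-\theta\cdot\Gamma\theta/2}\,d\theta
\]
be the centred Gaussian density with covariance $\Gamma$. With $A_j=\Gamma_{j-1}-\Gamma_j$, Taylor's formula gives
\[
\left|\econd{e^{i\theta\cdot(M_j-M_{j-1})}}{\F_{j-1}}-e^{-\theta\cdot A_j\theta/2}\right|\le\eta\,(|\theta|^3+|\theta|^4)\tr A_j.
\]
Hence for every $z\in\R^d$,
\[
\left|\econd{g(z+M_j,\Gamma_j)}{\F_{j-1}}-g(z+M_{j-1},\Gamma_{j-1})\right|\le C(d,\rho)\,\eta\tr A_j.
\]
Since $\sum_j\tr A_j\le2d\Lambda$, for $\eta$ small enough we get $\E{g(z+M_m,\Gamma_m)}\le g(z,\Gamma_0)+1\lesssim1$. On $G$ we have $\rho^2I\le\Gamma_m\le3\rho^2I$, so $g(w,\Gamma_m)\gtrsim\rho^{-d}$ for $|w|\le\rho$. Therefore $\pr{G,\ |z+M_m|\le\rho}\lesssim\rho^d$ for every $z$. Summing over a tiling of $\R^d$ by cubes of diameter $\rho$ yields
\[
\E{e^{-|y+M_m|/(2\rho)}\,\1_G}\lesssim\rho^d.
\]
Now~\eqref{eq:good} follows from~\eqref{eq:weight}, \eqref{eq:expmom} and H\"older's inequality with exponents $d/\epsilon$ and $d/(d-\epsilon)$.
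\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:defocus}]
Take $C_0$ from Lemma~\ref{lem:block} with $\Lambda=\max(4/\kappa,L^2+1)$. Fix an integer $b\ge\max(4,4/\kappa)$ with $2eC_0\le b^{\epsilon/2}$. Set $\rho=b^{-1/2}$ and take the corresponding $\eta$. Define
\[
\Sigma_k(t)=b^{-(k+1)}\sum_{u\in I_k(t)}a_u,
\]
and say that $k$ is \emph{regular} for $t$ if $\|\Sigma_k(t)-\Sigma_{k+1}(t)\|\le1/b$. Let $J(t)$ be the number of $k\ge0$ that are not regular for $t$.

We begin with the construction of $\GG$. The sequence $\Sigma_k$ is the convolution of $(a_u)$ with $p_k(j)=b^{-(k+1)}\1(b^k\le j<b^{k+1})$. For $0<|\theta|\le\pi$, the function $\widehat p_k(\theta)=\sum_jp_k(j)e^{ij\theta}$ satisfies
\[
|\widehat p_k(\theta)-(1-1/b)|\le b^{k+1}|\theta|\qquad\text{and}\qquad|\widehat p_k(\theta)|\le\frac\pi{b^{k+1}|\theta|}.
\]
So $\sum_k|\widehat p_k(\theta)-\widehat p_{k+1}(\theta)|^2$ is bounded by a constant $C_1=C_1(b)$. For $t\le n$, the matrix $\Sigma_k(t)$ does not involve the $a_u$ with $u>n$. Parseval's identity for the sequence $a_u\1(u\le n)$ thus gives
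\[
\sum_{t=1}^nJ(t)\le b^2\sum_{t=1}^n\sum_{k\ge0}\|\Sigma_k(t)-\Sigma_{k+1}(t)\|^2\le b^2C_1\sum_{u=1}^n\|a_u\|^2\le b^2C_1L^4n.
\]
With $J_0=b^2C_1L^4/\epsilon$, the set $\GG=\{t\ge1:J(t)\le J_0\}$ is therefore $\epsilon$-full.

Fix $k_0\ge0$ such that $2Lb^{-(k_0+1)/2}\le\eta$. We may assume that $K>k_0$. For $k\le K$ let
\[
t_k=t-b^k\qquad\text{and}\qquad h_k=\exp\left(-b^{-k/2}|X_{t_k}-x|\right).
\]
Let $w_k=\1_{E_k(t)}$ if $k$ is regular for $t$, and $w_k=\rho^d\,\1_{E_k(t)}$ otherwise. Both $h_k$ and $w_k$ are $\F_{t_k}$-measurable. For $k_0\le k<K$ we apply Lemma~\ref{lem:block} from time $t_{k+1}$, with $m=t_k-t_{k+1}$ and
\[
M_j=b^{-(k+1)/2}\sum_{u=t_{k+1}+1}^{t_{k+1}+j}(\xi_u-\mu_u),\qquad y=b^{-(k+1)/2}(X_{t_{k+1}}-x),\qquad\Sigma=\Sigma_{k+1}(t).
\]
Note that $\Sigma$ is $\F_{t_{k+1}}$-measurable, and that $\langle M\rangle_m=\Sigma_k(t)$ lies between $(\kappa/2)I$ and $L^2I$. So the event $G$ of the lemma holds whenever $k$ is regular. Moreover $h_{k+1}=e^{-|y|}$, and on $E_k(t)$ we have $h_k\le e^{1-|y+M_m|/\rho}$. By~\eqref{eq:good} and~\eqref{eq:bad},
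\[
\econd{w_kh_k}{\F_{t_{k+1}}}\le eC_0(\rho^{d-\epsilon}+\rho^d)\,h_{k+1}\le b^{-(d/2-\epsilon)}h_{k+1}.
\]
Iterating, and using $h_K\le1$ and $s\le t_K$, we obtain
\[
\econd{h_{k_0}\prod_{k=k_0}^{K-1}w_k}{\F_s}\le b^{-(K-k_0)(d/2-\epsilon)}.
\]
On the event in the statement, $h_{k_0}\ge\exp(-\sqrt d-Lb^{k_0/2})$ and the product is at least $\rho^{dJ_0}$. Both bounds are positive constants, and the proposition follows.
\end{proof}

\section{Proof of linear growth}\label{sec:linear}

Here we prove Theorem~\ref{thm:cone}. Its part (ii), with $\mu_t=0$, gives Theorem~\ref{thm:main} for $d\ge3$. Replacing $X$ by $\Pi X$, we assume throughout that $\Pi$ is the identity and $d'=d$. We use the following proposition, whose proof is given at the end of the section. For martingales it is contained in Corollary~\ref{cor:defocus}.

\begin{proposition}\label{prop:cone}
Suppose that~\eqref{eq:UE} and~\eqref{eq:cone} hold with $\Pi$ the identity, and let $\epsilon\in(0,1/4]$. There exists an $\epsilon$-full set $\GG$ such that for all $0\le s<t$,
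\[
\prcond{t\in\GG,\ |X_t-X_s|\le\sqrt d}{\F_s}\lesssim(t-s)^{-d/2+\epsilon}.
\]
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cone}]
For $s,t\ge0$ write $s\sim t$ if $X_s$ and $X_t$ lie in the same unit cube.

(i) Choose $\epsilon\le1/4$ with $(1-\beta)(1-\epsilon)>1-\gamma$ and take $\GG$ from Proposition~\ref{prop:cone}. Let $P_m$ be the number of ordered pairs $s,t\in\GG\cap[1,m]$ with $s\sim t$. Since $d\ge2$, we have $\E{P_m}\lesssim m^{1+\epsilon}$. The Cauchy--Schwarz inequality gives $R_mP_m\ge(m/2)^2$, so by Markov's inequality $\pr{R_m\ge cm^{1-\epsilon}}\ge1/2$.

Now take $m=\lfloor n^{1-\beta}/4\rfloor$ with $n$ large. The first $n$ steps contain at least $2n^\beta$ consecutive blocks of $m$ steps. Given the past, each block visits at least $n^{1-\gamma}$ cubes with probability at least $1/2$. Hence $\pr{R_n<n^{1-\gamma}}\le2^{-2n^\beta}$.

(ii) Take $\GG$ from Proposition~\ref{prop:cone} with $\epsilon=1/4$, so that $\prcond{t\in\GG,\ s\sim t}{\F_s}\le C_2(t-s)^{-5/4}$. Fix an integer $D\ge1$ with $C_2\sum_{j\ge D}j^{-5/4}\le1/4$. Let $m=\lceil\sqrt n\rceil$ and
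\begin{align*}
A_t&=\{t\in\GG,\text{ and }s\sim t\text{ for some }s\text{ with }D\le t-s\le m\},\\
B_t&=\{t\in\GG,\text{ and }s\sim t\text{ for some }s\text{ with }t-s>m\}.
\end{align*}
Then $\pr{B_t}\lesssim m^{-1/4}$ and $\prcond{A_t}{\F_{(t-m)\vee0}}\le1/4$. The variables $Z_t=\1_{A_t}-\prcond{A_t}{\F_{(t-m)\vee0}}$ are bounded by $1$, and $\E{Z_sZ_t}=0$ when $|t-s|\ge m$. So $\E{(Z_1+\dots+Z_n)^2}\le2mn$. By the inequalities of Chebyshev and Markov, outside an event of probability $O(n^{-1/8})$ we have
\[
\sum_{t=1}^n\1_{A_t}\le\frac{3n}8\qquad\text{and}\qquad\sum_{t=1}^n\1_{B_t}\le\frac n8.
\]
In that case there are at least $n/4$ times $t\in\GG\cap[1,n]$ for which neither $A_t$ nor $B_t$ holds. Two such times spent in the same cube differ by less than $D$, and so $R_n\ge n/(4D)$. The almost sure bound follows from the Borel--Cantelli lemma along the powers of $2$, since $R_n$ is nondecreasing.
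\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:cone}]
Take $b$ and $\GG$ from Proposition~\ref{prop:defocus}, and write $H(s,t]=\sum_{s<u\le t}|\mu_u|$. For $N\ge1$ set $K_N=\lfloor(1-2\epsilon)N\rfloor$. Call $t\ge b^N$ \emph{$N$-exceptional} if
\begin{equation}\label{eq:smalldrift}
H(t-b^N,t]\le b^{(1+\epsilon)N/2}
\end{equation}
and yet $E_k(t)$ fails for some $k<K_N$.

Such times are rare. Consider an interval $[jb^N,(j+1)b^N)$, $j\ge1$, that contains some, and let $t'$ and $t''$ be the first and the last of them. Using~\eqref{eq:smalldrift} for both gives $H(t'-b^N,t'']\le2b^{(1+\epsilon)N/2}$. Each $u$ lies in $I_k(t)$ for at most $b^{k+1}$ values of $t$. So for $k<K_N$, the number of $t\in[t',t'']$ for which $E_k(t)$ fails is at most $2b^{k/2+1}b^{(1+\epsilon)N/2}$. Summing over $k<K_N$ and $j\le n/b^N$, we find that $[1,n]$ contains at most $Cnb^{-\epsilon N/2}$ times that are $N$-exceptional. Hence there is a constant $N_0$ such that removing from $\GG$ the $N$-exceptional times for all $N\ge N_0$ leaves a $2\epsilon$-full set $\GG'$.

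Let $N=\lfloor\log_b(t-s)\rfloor$. We may assume that $N\ge N_0$. Suppose that $t\in\GG'$ and $|X_t-X_s|\le\sqrt d$. If~\eqref{eq:smalldrift} holds, then so does $E_k(t)$ for every $k<K_N$. If it fails, then by~\eqref{eq:cone}
\[
\sum_{s<u\le t}(\xi_u-\mu_u)\cdot v\le\sqrt d-L^{-1}b^{(1+\epsilon)N/2}.
\]
We use Proposition~\ref{prop:defocus} with $x=X_s$ in the first case and the Azuma--Hoeffding inequality in the second. This gives
\[
\prcond{t\in\GG',\ |X_t-X_s|\le\sqrt d}{\F_s}\lesssim b^{-K_N(d/2-\epsilon)}+\exp(-cb^{\epsilon N})\lesssim(t-s)^{-d/2+(d+1)\epsilon}.
\]
It remains to replace $\epsilon$ by $\epsilon/(d+1)$.
\end{proof}

\section{Proof of transience}\label{sec:polya}

This section is devoted to Theorem~\ref{thm:polya}. Suppose first that the rank is at most $2$, so that $X$ lives in a subspace of that dimension. In dimension one, sums of a centred integrable stationary ergodic sequence satisfy $\liminf|X_n|=0$ almost surely~\cite{Atk}. In dimension two the same holds whenever $X_n/\sqrt n$ converges in law to a centred Gaussian~\cite{Conze,Sch}, and this convergence is the martingale central limit theorem of~\cite{Bil}.

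Suppose now that the rank is at least $3$. After applying a linear map we may assume that $d=3$ and $\E{\xi_1\xi_1^T}=I$. Extend $(\xi_t)$ to a stationary ergodic sequence indexed by $\Z$, define $X_t$ for all $t\in\Z$ with $X_0=0$, and take $\F_t=\sigma(\xi_u:u\le t)$. By stationarity and martingale convergence we still have $\econd{\xi_t}{\F_{t-1}}=0$. We first look backwards in time, where the ergodic theorem makes all large blocks regular.

\begin{claim}\label{cl:back}
Almost surely $|X_{-n}|\to\infty$ as $n\to\infty$.
\end{claim}

\begin{proof}[\bf Proof]
Take $C_0$ from Lemma~\ref{lem:block} with $d=3$, $\epsilon=1/4$ and $\Lambda=2$. Fix an integer $b\ge4$ with $eC_0\le b^{1/8}$, set $\rho=b^{-1/2}$ and take the corresponding $\eta$. Let $I_k=I_k(0)$, $r_k=b^{(k+1)/2}$ and $\Sigma=(1-1/b)I$. For $u\in I_k$ define
\[
\zeta_u=\xi_u\1(|\xi_u|>\eta r_k/2)\qquad\text{and}\qquad\xi_u'=\xi_u-\zeta_u+\econd{\zeta_u}{\F_{u-1}}.
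\]
The $\xi'_u$, $u\in I_k$, are martingale differences bounded by $\eta r_k$. Let $G_k\in\F_{-b^k}$ be the event that
\[
\Big\|r_k^{-2}\sum_{u\in I_k}\Cov(\xi'_u\mid\F_{u-1})-\Sigma\Big\|\le\rho^2\qquad\text{and}\qquad\sum_{u\in I_k}|\xi_u-\xi'_u|\le b^{k/2}.
\]

We check that almost surely $G_k$ holds for all large $k$. Let $\Theta_k=r_k^{-2}\sum_{u\in I_k}\econd{|\zeta_u|^2}{\F_{u-1}}$. By the ergodic theorem, $\limsup\Theta_k\le\E{|\xi_1|^2\1(|\xi_1|>A)}$ for every $A$, so $\Theta_k\to0$. The same theorem gives $r_k^{-2}\sum_{u\in I_k}a_u\to\Sigma$. Since $\|a_u-\Cov(\xi'_u\mid\F_{u-1})\|\le2\econd{|\zeta_u|^2}{\F_{u-1}}$, the first condition holds eventually. Next, $|\xi_u|=o(\sqrt{|u|})$ by the Borel--Cantelli lemma, so for large $k$ all $\zeta_u$ with $u\in I_k$ vanish. The sum in the second condition is then at most $2\Theta_kr_k/\eta=o(b^{k/2})$.

Fix $j\ge0$. For $n\ge b^j$ and $k\le K=\lfloor\log_bn\rfloor$, let $h_k=\exp(-b^{-k/2}|X_{-b^k}-X_{-n}|)$, which is $\F_{-b^k}$-measurable. Applying~\eqref{eq:good} to the partial sums of $\xi'_u/r_k$ over $I_k$ gives, for $k<K$,
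\[
\econd{h_k\1_{G_k}}{\F_{-b^{k+1}}}\le eC_0\,\rho^{11/4}h_{k+1}\le b^{-5/4}h_{k+1}.
\]
Iterating, we obtain
\[
\E{\exp\left(-b^{-j/2}|X_{-b^j}-X_{-n}|\right)\prod_{k\ge j}\1_{G_k}}\le b^{-5(K-j)/4}\le C(b,j)\,n^{-5/4}.
\]
This is summable in $n$, so $|X_{-n}|\to\infty$ almost surely on $\bigcap_{k\ge j}G_k$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:polya}]
It remains to reverse time. Fix $r>0$, and let $T_j$ be the set of $t\in\Z$ for which fewer than $j$ times $s<t$ satisfy $|X_s-X_t|\le2r$. At most $j$ elements $t$ of $T_j$ have $|X_t|\le r$, since among any $j+1$ of them the latest would violate the definition. By stationarity,
\[
\sum_{t\in\Z}\pr{0\in T_j,\ |X_t|\le r}=\sum_{t\in\Z}\pr{-t\in T_j,\ |X_{-t}|\le r}\le j.
\]
So on $\{0\in T_j\}$ the ball of radius $r$ is almost surely visited finitely often. By Claim~\ref{cl:back}, almost surely $0\in T_j$ for some $j$. As $r$ is arbitrary, $|X_n|\to\infty$.
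\end{proof}

\section{Upper bound in the plane}\label{sec:upper}

We deduce Theorem~\ref{thm:upper} from a statement in continuous time. Constants in this section are universal, except for $C_L$. Let $(Y_t)_{0\le t\le T}$ be a continuous martingale in $\R^2$ with $Y_0=0$ and $\E{|Y_T|^2}\le1$. Let $\DD_k$ be the family of squares $2^{-k}(z+[0,1)^2)$, $z\in\Z^2$, and write $|A|$ for the area of a set $A$. We say that a square is \emph{visited} if $Y$ hits its closure, and we set
\[
S_k=4^{-k}\sum_{Q\in\DD_k}\pr{Q\text{ is visited}}.
\]
Note that $S_k$ is nonincreasing in $k$ and that $S_k\ge4^{-k}$.

\begin{proposition}\label{prop:sausage}
For all $k\ge1$ we have $S_k\lesssim1/k$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Let $B$ be a one-dimensional Brownian motion. Construct a copy $(X'_j)_{j\le n}$ of $(X_j)_{j\le n}$ by using $B_j-B_{j-1}$ to sample $X_j'$ from its conditional law given $X'_0,\dots,X'_{j-1}$. Let $k\ge1$ satisfy $4^{k-1}<V\le4^k$, and put
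\[
Y_t=2^{-k}\,\econd{X'_n}{B_s,\ s\le t},\qquad 0\le t\le n.
\]
This is a martingale in a Brownian filtration, so it has a continuous version. Also $Y_j=2^{-k}X'_j$ at integer times and $\E{|Y_n|^2}\le1$. Hence $\E{R_n}\le4^kS_k\lesssim V/\log V$.

For the second assertion, cover the first $n$ steps by $m=\lceil\sqrt n\rceil$ blocks of $m$ steps. The number of unit squares visited in a block is at most $m+1$, and by the first assertion its conditional mean given the past is at most $C_Lm/\log m$. After increasing $C_L$, the Azuma--Hoeffding inequality gives
\[
\pr{R_n>C_L\,n/\log n}\le\exp\left(-c\sqrt n/(\log n)^2\right),
\]
which is summable.
\end{proof}

To prove Proposition~\ref{prop:sausage} we introduce the occupation measure
\[
\nu(A)=\int_0^T\1(Y_t\in A)\,d\langle Y\rangle_t.
\]
It has compact support, its values are positive semidefinite matrices, and $\E{\tr\nu(\R^2)}\le1$. For a dyadic square $Q$ let $N(Q)=\nu(Q)/|Q|$ and $m(Q)=\tr N(Q)$. Let $N_k$ and $m_k$ be the functions on $\R^2$ that equal $N(Q)$ and $m(Q)$ on each $Q\in\DD_k$. We measure how far $\nu$ is from being uniform on $Q\in\DD_k$ by
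\[
\omega(Q)=\sum_{j\ge0}\frac{2^{-j}}{|Q|}\int_Q\|N_{k+j+1}-N_{k+j}\|\,dx.
\]
We need three lemmas. The first says that the squares with density bounded below are about as numerous as the visited ones.

\begin{lemma}\label{lem:mass}
For all $k\ge0$ we have $\E{|\{m_k\ge1/50\}|}\ge S_k/50-4^{-k}$. In particular $S_k\lesssim1$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $Q\in\DD_k$ and $r=2^{-k}$. Let $\tau$ be the hitting time of the closure of $Q$, and let $Q^+$ be the union of the $5\times5$ block of squares of $\DD_k$ centred at $Q$. On $\{\tau\le T\}$, let $\sigma$ be the first time $t\ge\tau$ at which $|Y_t-Y_\tau|=r$, or $\tr(\langle Y\rangle_t-\langle Y\rangle_\tau)=r^2/2$, or $t=T$. Optional stopping gives $\econd{|Y_\sigma-Y_\tau|^2}{\F_\tau}\le r^2/2$, so the first alternative has conditional probability at most $1/2$. Since $Y$ stays in $Q^+$ during $[\tau,\sigma]$,
\[
\tfrac12\,\pr{Q\text{ is visited}}\le\pr{\tr\nu(Q^+)\ge r^2/2}+\pr{Y_T\in Q^+}.
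\]
If $\tr\nu(Q^+)\ge r^2/2$, then one of the $25$ squares of $Q^+$ has $m\ge1/50$. Summing over $Q$ proves the first assertion. The second follows from Markov's inequality, since $\E{\int m_k}\le1$.
\end{proof}

The second lemma is deterministic. Part (ii) is a variant of the dyadic summation inequalities from the theory of weights, see~\cite{Buc}. We use the convention $0/0=0$.

\begin{lemma}\label{lem:dyadic}
{\rm(i)} If $Q$ is a dyadic square of side $r$ and $F$ is a Lipschitz function with values in the symmetric matrices, then
\[
\Big|\int_QF:d\nu-N(Q):\int_QF\,dx\Big|\le r^3\operatorname{Lip}(F)\,\omega(Q).
\]
{\rm(ii)} For every $k\ge0$,
\[
\sum_{l\ge k}\sum_{Q\in\DD_l}|Q|\,\frac{\omega(Q)^2}{m(Q)^{3/2}}\lesssim\int\sqrt{m_k}\,dx.
\]
\end{lemma}

\begin{proof}[\bf Proof]
(i) Let $Q\in\DD_k$. By uniform continuity, $\int_QF:N_l\,dx\to\int_QF:d\nu$ as $l\to\infty$. The function $N_{l+1}-N_l$ has mean zero on each square of $\DD_l$, so on that square we may subtract from $F$ its value at the centre. This gives, for $l\ge k$,
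\[
\Big|\int_QF:(N_{l+1}-N_l)\,dx\Big|\le2^{-l}\operatorname{Lip}(F)\int_Q\|N_{l+1}-N_l\|\,dx,
\]
and it remains to sum over $l$.

(ii) Let $\Delta_l=\|N_{l+1}-N_l\|^2/m_l^{3/2}$. For a unit vector $v$, the functions $f_l=v\cdot N_lv$ satisfy $0\le f_l\le m_l$ and $f_{l+1}\le4f_l$. For $x>0$ and $0\le y\le4x$ we have
\[
\sqrt x+\frac{y-x}{2\sqrt x}-\sqrt y=\frac{(y-x)^2}{2\sqrt x(\sqrt x+\sqrt y)^2}\ge\frac{(y-x)^2}{18x^{3/2}}.
\]
We take $x=f_l$ and $y=f_{l+1}$ and integrate over $\{f_l>0\}$. The linear term has integral zero, so
\[
\int\frac{(f_{l+1}-f_l)^2}{m_l^{3/2}}\le18\int\left(\sqrt{f_l}-\sqrt{f_{l+1}}\right).
\]
A symmetric $2\times2$ matrix $A$ satisfies $\|A\|^2\lesssim\sum_v(v\cdot Av)^2$, where $v$ runs over $(1,0)$, $(0,1)$ and $(1,1)/\sqrt2$. Summing over these $v$ and over $l\ge k$ we get
\begin{equation}\label{eq:dissip}
\sum_{l\ge k}\int\Delta_l\lesssim\int\sqrt{m_k}.
\end{equation}
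Now let $Q\in\DD_l$. On $Q$ the function $m_{l+j}$ has mean $m(Q)$ and is at most $4^jm(Q)$, so the mean of $m_{l+j}^{3/2}$ is at most $2^jm(Q)^{3/2}$. By the Cauchy--Schwarz inequality,
\[
\omega(Q)\le m(Q)^{3/4}\sum_{j\ge0}2^{-j/2}\Big(\frac1{|Q|}\int_Q\Delta_{l+j}\Big)^{1/2},
\quad\text{and so}\quad
|Q|\,\frac{\omega(Q)^2}{m(Q)^{3/2}}\lesssim\sum_{j\ge0}2^{-j/2}\int_Q\Delta_{l+j}.
\]
We sum over $Q$ and $l$ and use~\eqref{eq:dissip}.
\end{proof}

The third lemma is the main step. It shows that when $m(Q)$ is large, $\omega(Q)$ is rarely much smaller than $\sqrt{m(Q)}$. A small value of $\omega(Q)$ forces stochastic integrals supported in $Q$ to end near zero. A strategy can arrange this for one integral by leaving $Q$ at a suitable moment, but it is unlikely to succeed for four orthogonal ones together.

\begin{lemma}\label{lem:noise}
For every dyadic square $Q$ and all $\lambda,\delta>0$,
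\[
\pr{\lambda\le m(Q)\le2\lambda,\ \ \omega(Q)\le\delta,\ \ Y_0\notin Q,\ \ Y_T\notin Q}\lesssim\frac{\delta+\delta^2}\lambda\,\pr{Q\text{ is visited}}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Call the event on the left $E$. It implies that $Q$ is visited. Fix a smooth radial function $\phi$, supported in the open disc of radius $1/4$ and normalized so that $\int\nabla\phi\nabla\phi^T\,dx=I$. Let $r$ be the side of $Q$, let $x_1,\dots,x_4$ be the centres of its four dyadic children, and set
\[
\phi_i(x)=\phi\Big(\frac{x-x_i}r\Big),\qquad W^i_t=\int_0^t\nabla\phi_i(Y_s)\cdot dY_s.
\]
The $\phi_i$ have disjoint supports contained in $Q$. So the martingales $W^i$ have zero mutual brackets and vanish until the hitting time $\tau$ of the closure of $Q$. We now work under $\mathbb P(\,\cdot\mid\tau\le T)$ and apply Knight's theorem~\cite[Theorems~V.1.9 and~V.1.10]{RY} to $(W^i_{(\tau+t)\wedge T})_{t\ge0}$. On an extension of the probability space, it provides independent standard Brownian motions $B^1,\dots,B^4$ such that $W^i_T=B^i(\langle W^i\rangle_T)$.

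On $E$ we have $\phi_i(Y_0)=\phi_i(Y_T)=0$, so It\^o's formula gives
\[
W^i_T=-\frac12\int_Q\nabla^2\phi_i:d\nu,\qquad\text{while}\qquad\langle W^i\rangle_T=\int_Q\nabla\phi_i\nabla\phi_i^T:d\nu.
\]
The two integrands have Lipschitz constants $O(r^{-3})$, and their Lebesgue integrals are $0$ and $I$. By Lemma~\ref{lem:dyadic}(i) there is a constant $C_3\ge1$ such that on $E$
\begin{equation}\label{eq:pinned}
|W^i_T|\le C_3\delta\quad\text{and}\quad|\langle W^i\rangle_T-m(Q)|\le C_3\delta\qquad\text{for }i=1,\dots,4.
\end{equation}

Let $h=\delta+\delta^2$. We may assume that $h\le\lambda/(2C_3)$, as otherwise there is nothing to prove. Cover $[\lambda,2\lambda]$ by at most $2\lambda/h$ intervals $[s,s+h]$ with $s\ge\lambda$. If $E$ holds and $m(Q)\in[s,s+h]$, then by~\eqref{eq:pinned} each $B^i$ visits $[-C_3\sqrt h,C_3\sqrt h]$ during the deterministic time interval $J=[s_0,s_0+3C_3h]$, where $s_0=s-C_3h\ge\lambda/2$. The variable $B^i(s_0)$ has density at most $\lambda^{-1/2}$ and is independent of the later increments. So for each $i$ such a visit has probability at most
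\[
2\lambda^{-1/2}\,\E{C_3\sqrt h+\max_{u\in J}|B^i(u)-B^i(s_0)|}\lesssim\sqrt{h/\lambda}.
\]
By independence and a union bound, $\prcond E{\tau\le T}\lesssim(\lambda/h)(h/\lambda)^2=h/\lambda$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:sausage}]
Fix $l\ge0$, set $\Lambda=200/S_l$, and let $\eta\in(0,1)$ be a constant to be chosen. Call $Q\in\DD_l$ \emph{typical} if $1/50\le m(Q)\le\Lambda$ and $Q$ contains neither $Y_0$ nor $Y_T$. The set $\{m_l>\Lambda\}$ has expected area at most $1/\Lambda$. By Lemma~\ref{lem:mass}, the typical squares therefore have expected total area at least $S_l/50-S_l/200-3\cdot4^{-l}$.

Call a typical square \emph{flat} if $\omega(Q)^2\le\eta\,m(Q)^{3/2}\Lambda^{-1/2}$. We apply Lemma~\ref{lem:noise} for each $\lambda=2^i/50\le\Lambda$, $i\ge0$, with $\delta^2=3\eta\lambda^{3/2}\Lambda^{-1/2}$. The expected total area of the flat squares is then at most
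\[
CS_l\sum_\lambda\left(\sqrt{3\eta/\lambda}+3\eta\sqrt{\lambda/\Lambda}\right)\lesssim\sqrt\eta\,S_l.
\]
We fix a universal $\eta$ for which this area is at most $S_l/200$. Keeping only the typical squares that are not flat, we get
\[
\E{\sum_{Q\in\DD_l}|Q|\,\frac{\omega(Q)^2}{m(Q)^{3/2}}}\ge\eta\sqrt{\frac{S_l}{200}}\left(\frac{S_l}{100}-3\cdot4^{-l}\right).
\]
Either the right-hand side is at least $cS_l^{3/2}$, or $S_l\le600\cdot4^{-l}$. Summing over $l\ge k$ and using Lemma~\ref{lem:dyadic}(ii), we obtain
\[
\sum_{l\ge k}S_l^{3/2}\lesssim\E{\int\sqrt{m_k}}+8^{-k}\lesssim\sqrt{S_k}.
\]
The last step uses the Cauchy--Schwarz inequality, the fact that $m_k$ vanishes outside the visited squares, and $S_k\ge4^{-k}$.

By monotonicity the left-hand side is at least $kS_{2k}^{3/2}$. So the numbers $s_k=kS_k$ satisfy $s_{2k}^3\le C_4s_k$ for a universal $C_4$. By induction, $s_k\le\max(s_1,\sqrt{C_4})$ whenever $k$ is a power of $2$. Since $s_1\lesssim1$ and $S_k$ is nonincreasing, the proposition follows.
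\end{proof}

\section{Lower bound in the plane}\label{sec:lower}

Throughout this section $X$ is a martingale in $\R^2$ satisfying~\eqref{eq:UE}, and $n\ge2$. For $z\in\Z^2$ let $\ell(z)$ be the number of times $0\le t<n$ with $X_t\in z+[0,1)^2$. Then $\II_n=\sum_z\ell(z)^2$ counts the self-intersections of the path.

\begin{proposition}\label{prop:self}
There is a constant $C$ such that
\[
\E{\II_n}\le Cn\log n\qquad\text{and}\qquad\pr{\II_n>Cn\log n}\le C(\log n)^{-3/2}.
\]
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The case $d\ge3$ was settled in Section~\ref{sec:linear}, and the planar upper bounds are given by Theorem~\ref{thm:upper}. For the planar lower bounds, the Cauchy--Schwarz inequality gives $R_n\ge n^2/\II_n$. The bound on $\E{R_n}$ then follows from Proposition~\ref{prop:self} and Jensen's inequality, and the almost sure bound from the Borel--Cantelli lemma along the powers of $2$.
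\end{proof}

We compare $\II_n$ with the norm of a martingale in $L^2(\R^2)$. Let $\mathcal A=\{\theta\in\R^2:n^{-1/2}\le|\theta|\le1\}$ and
\[
\Phi_t(\theta)=\frac{\1_{\mathcal A}(\theta)}{|\theta|^2}\sum_{u=1}^t\left(e^{i\theta\cdot X_u}-\econd{e^{i\theta\cdot X_u}}{\F_{u-1}}\right).
\]
Each summand is at most $2L|\theta|$ in modulus, so
\begin{equation}\label{eq:incr}
\|\Phi_t-\Phi_{t-1}\|_2^2\lesssim\log n.
\end{equation}
The next lemma is an adjoint form of the classical $W^{2,2}$ estimate for planar elliptic equations with measurable coefficients, see~\cite{Tal}. A related Fourier multiplier bound is used in~\cite{Qin}.

\begin{lemma}\label{lem:fourier}
Almost surely $\II_n\lesssim n+\|\Phi_n\|_2^2$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\sigma_t=\tr a_t$, $p_t=a_t^{11}-a_t^{22}$ and $q_t=2a_t^{12}$. If $\theta$ has polar angle $\alpha$, then
\[
\theta\cdot a_t\theta=\tfrac12|\theta|^2(\sigma_t+p_t\cos2\alpha+q_t\sin2\alpha).
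\]
We have $2\kappa\le\sigma_t\le L^2$. The number $(p_t^2+q_t^2)^{1/2}$ is the difference of the eigenvalues of $a_t$, so it is at most $\varrho\sigma_t$, where $\varrho=1-2\kappa/L^2<1$.

Fix $\theta_0\in(0,1]$ with $2\theta_0e^{2L}/\kappa\le(1-\varrho)/2$, and let
\[
\psi(x)=\prod_{i=1}^2\left(\frac{\sin(\theta_0x_i/4)}{\theta_0x_i/4}\right)^2.
\]
We use the unitary Fourier transform $\widehat f(\theta)=(2\pi)^{-1}\int f(x)e^{i\theta\cdot x}dx$. The function $\psi$ is nonnegative and bounded below on $[-1,1]^2$, and $\widehat\psi$ is bounded and vanishes for $|\theta|>\theta_0$. For a real sequence $c=(c_t)$ set
\[
f_c(x)=\sum_{t=1}^nc_t\,\psi(x-X_{t-1}),\qquad\text{so that}\qquad\widehat f_c(\theta)=\widehat\psi(\theta)\sum_{t=1}^nc_te^{i\theta\cdot X_{t-1}}.
\]
Since $f_\sigma\gtrsim\ell(z)$ on $z+[0,1)^2$, we have $\II_n\lesssim\|f_\sigma\|_2^2$.

For a multi-index $j$ let $c^j_t=\mathbb E[\xi_t^{\,j}\mid\F_{t-1}]$. Expanding the conditional characteristic function of $\xi_t$ gives, for $\theta\in\mathcal A$,
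\[
e^{i\theta\cdot X_n}-1=|\theta|^2\Phi_n(\theta)+\sum_{t=1}^ne^{i\theta\cdot X_{t-1}}\Big(-\frac12\,\theta\cdot a_t\theta+\sum_{|j|\ge3}\frac{(i\theta)^j}{j!}\,c^j_t\Big).
\]
Multiplying by $4\widehat\psi(\theta)/|\theta|^2$, we find that on $\mathcal A$
\begin{equation}\label{eq:fourier}
|\widehat f_\sigma|\le\left(|\widehat f_p|^2+|\widehat f_q|^2\right)^{1/2}+4\theta_0\sum_{|j|\ge3}\frac{|\widehat f_{c^j}|}{j!}+C\left(|\Phi_n|+|\theta|^{-2}\right).
\end{equation}
Because $\psi\ge0$, we have pointwise $f_p^2+f_q^2\le\varrho^2f_\sigma^2$ and $|f_{c^j}|\le L^{|j|}f_\sigma/(2\kappa)$. By Plancherel's theorem and the choice of $\theta_0$, the first two terms on the right of~\eqref{eq:fourier} have $L^2$ norms at most $\varrho\|f_\sigma\|_2$ and $\frac12(1-\varrho)\|f_\sigma\|_2$. The norm of $|\theta|^{-2}\1_{\mathcal A}$ is $O(\sqrt n)$. Finally $\widehat f_\sigma$ vanishes for $|\theta|>1$, and $|\widehat f_\sigma|\lesssim n$, so its norm outside $\mathcal A$ is also $O(\sqrt n)$. Altogether
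\[
\|f_\sigma\|_2\le\frac{1+\varrho}2\,\|f_\sigma\|_2+C\left(\|\Phi_n\|_2+\sqrt n\right),
\]
and the lemma follows since $\|f_\sigma\|_2$ is finite.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:self}]
Expanding the square and using~\eqref{eq:incr}, we have
\begin{equation}\label{eq:square}
\|\Phi_n\|_2^2\le Cn\log n+2Z_n,\qquad\text{where}\quad Z_t=\sum_{u=1}^t\operatorname{Re}\int(\Phi_u-\Phi_{u-1})\,\overline{\Phi_{u-1}}\,d\theta.
\end{equation}
The process $Z$ is a martingale, so Lemma~\ref{lem:fourier} gives the bound on $\E{\II_n}$. For the tail bound it suffices, by the same lemma, \eqref{eq:square} and Markov's inequality, to show that
\begin{equation}\label{eq:fourth}
\E{Z_n^4}\lesssim n^4(\log n)^{5/2}.
\end{equation}

Define
\[
g_t(x)=\operatorname{Re}\int\frac{e^{i\theta\cdot x}}{|\theta|^2}\,\overline{\Phi_t(\theta)}\,d\theta,\qquad U_t(z)=\sup_{|y-z|\le L+2}|\nabla g_t(y)|,\qquad U(z)=\max_{t\le n}U_t(z).
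\]
Then $Z_t-Z_{t-1}=g_{t-1}(X_t)-\econd{g_{t-1}(X_t)}{\F_{t-1}}$. This is at most $2LU(z)$ in absolute value when $X_{t-1}\in z+[0,1)^2$. By the Burkholder--Davis--Gundy inequality, followed by H\"older's inequality and $\sum_z\ell(z)=n$,
\begin{equation}\label{eq:bdg}
\E{Z_n^4}\lesssim\E{\Big(\sum_z\ell(z)U(z)^2\Big)^2}\le n\,\E{\II_n}^{1/2}\,\E{\sum_zU(z)^8}^{1/2}.
\end{equation}

For each $z$ the process $U_t(z)$ is a submartingale, so $\E{U(z)^8}\lesssim\E{U_n(z)^8}$ by Doob's inequality. The Fourier transform of $\nabla g_n$ is supported in the unit disc. Hence $\nabla g_n=\chi*\nabla g_n$ for a fixed Schwartz function $\chi$, which gives $|\nabla g_n|^8\lesssim|\chi|*|\nabla g_n|^8$ and therefore $\sum_zU_n(z)^8\lesssim\|\nabla g_n\|_8^8$. The Hausdorff--Young and H\"older inequalities give
\[
\|\nabla g_n\|_8\lesssim\big\||\theta|^{-1}\Phi_n\big\|_{8/7}\le\big\||\theta|^{-1}\1_{\mathcal A}\big\|_{8/3}\,\|\Phi_n\|_2\lesssim n^{1/8}\|\Phi_n\|_2.
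\]
Finally $\E{\|\Phi_n\|_2^8}\lesssim(n\log n)^4$, by~\eqref{eq:incr} and the Burkholder--Davis--Gundy inequality in Hilbert space. Thus $\E{\sum_zU(z)^8}\lesssim n^5(\log n)^4$. Inserting this and $\E{\II_n}\lesssim n\log n$ in~\eqref{eq:bdg} proves~\eqref{eq:fourth}.
\end{proof}

\end{document}
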